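\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}}
\newtheorem{result}{Result}

\title{Hidden symmetries and multiple zero modes of the Dirac--Pauli equation in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the real-analytic gauge potentials on compactified $\R^3$ that have two independent, pointwise proportional zero modes. All of them are generated from toroidal Hopf maps by area-preserving holomorphic maps of $\C^2$. We obtain explicit magnetic fields that have no conformal symmetry and exactly a prescribed number of zero modes. We also give an explicit potential with two zero modes that are not proportional, which answers a question of Adam and S\'anchez-Guill\'en.
\end{abstract}

\section{Introduction}

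We study the Dirac equation for a two-component spinor in a real gauge potential on $\R^3$,
\begin{equation}\label{flat}
\vec\sigma\cdot(-i\nabla-\vec G)\Psi=0 .
\end{equation}
Its square-integrable solutions are called zero modes. They are ground states of the Pauli operator $(-i\nabla-\vec G)^2-\vec\sigma\cdot\vec H$, where $\vec H=\nabla\times\vec G$, and they limit the stability of atoms in magnetic fields \cite{FLL,LY}.

In two dimensions the flux determines the number of zero modes \cite{AC}. In three dimensions the first zero modes are due to Loss and Yau \cite{LY}, and recent work has concentrated on how strong a field must be to have one \cite{FL,WZ}. Multiple zero modes were built from the standard Hopf map in \cite{AMN,ES}, see also \cite{RS}, and Erd\H{o}s and Solovej \cite{ES} counted them exactly. Elton \cite{El} showed that the potentials with exactly two zero modes form a manifold of codimension four.

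Adam and S\'anchez-Guill\'en \cite{ASG} computed the point symmetries of (\ref{flat}). The target space symmetries that fix $\vec G$ have the form $\Psi\to u\Psi$, where $u$ solves the complex eikonal equation $(\nabla u)^2=0$. From the toroidal solutions of \cite{Ad}, which are labelled by two integers, they obtained new multiple zero modes. They also asked whether there are multiple zero modes of any type other than $u\Psi$. As far as we know, all explicit examples of degeneracy still come from these toroidal maps, and all are invariant under a circle of conformal transformations.

Locally, the analytic solutions of the eikonal equation are described by twistor theory \cite{BW,Nu,BE}. Much less is known globally. Heller \cite{He} proved that a conformal submersion $S^3\to S^2$ whose fibres are round circles is conformally equivalent to the Hopf map.

Here we treat the global problem. In Section 2 we use an infinite-dimensional group of contact symmetries to deform each toroidal map by a holomorphic function of two variables. In Section 3 we prove that this gives all regular solutions. In Subsection 4.1 we classify the potentials with proportional zero modes and count their zero modes. The classification is complete for real-analytic potentials. For smooth potentials it assumes that the spin direction extends smoothly across the common zeros of the two modes, if there are any. Subsection 4.2 contains explicit fields without symmetry, and Subsection 4.3 answers the question of \cite{ASG}. Two auxiliary statements are proved in the appendices.

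\section{Symmetries of the eikonal equation}

We identify compactified $\R^3$ with $S^3=SU(2)$ through
\begin{equation}\label{g}
g=\frac{1+i\vec\sigma\cdot{\bf r}}{1-i\vec\sigma\cdot{\bf r}}
=\begin{pmatrix}z_1&-\bar z_2\\ z_2&\bar z_1\end{pmatrix},
\qquad g^{-1}dg=i\sigma^ke^k .
\end{equation}
The frame $X_k$ dual to $e^k$ is orthonormal, and $[X_1,X_2]=-2X_3$ cyclically. Write the spinor in (\ref{flat}) as $2(1+r^2)^{-3/2}(1+i\vec\sigma\cdot{\bf r})\Psi$ and put $G=\vec G\cdot d{\bf r}=G_ke^k$. By conformal covariance \cite{ES}, Eq.~(\ref{flat}) becomes
\begin{equation}\label{dirac}
{\cal D}_G\Psi\equiv\Big(\sigma^k(-iX_k-G_k)+\frac32\Big)\Psi=0 .
\end{equation}
We always assume that $G$ is smooth on all of $S^3$. Square-integrability on $\R^3$ means that $\Psi$, divided by the distance to the point at infinity, lies in $L^2(S^3)$. A cut-off then removes that point, so the zero modes are exactly the smooth solutions of (\ref{dirac}).

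For two spinors let $[\chi,\xi]=\chi_1\xi_2-\chi_2\xi_1$. A nowhere vanishing spinor field $\xi$ defines a unit vector field, a null vector field and a null one-form,
\begin{equation}
U=\frac{\xi^\dagger\sigma^k\xi}{|\xi|^2}X_k,\qquad
L=L_\xi=[\xi,\sigma^k\xi]X_k,\qquad
\theta=i[\xi,\sigma^k\xi]e^k .
\end{equation}
For $\xi=(1,0)$ these are $X_3$, $X_1+iX_2$ and $i(e^1+ie^2)$. By rotating and scaling this case we find $\frac i2\theta\wedge\bar\theta=|\xi|^4*U$ and, for any complex one-form $\gamma$,
\begin{equation}\label{kill}
\sigma^k\gamma_k\xi=0\iff\gamma(U)=\gamma(L)=0\iff\gamma\wedge\theta=0 .
\end{equation}
So if $\Psi\not\equiv0$ is a zero mode parallel to $\xi$, then $u\Psi$ solves the same equation exactly when
\begin{equation}\label{eik}
du\wedge\theta=0 .
\end{equation}
This implies $(\nabla u)^2=0$. We call a non-constant smooth map $u:S^3\to\CP^1$ a \emph{regular solution} of the eikonal equation if (\ref{eik}) holds for some smooth nowhere vanishing $\xi$. Every conformal submersion is regular.

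We need the twistor form of these equations \cite{BW,BE,He}. On $\C^4$, with points $Z=(\xi,\eta)$, put
\begin{equation}
h(Z,Z')=\xi^\dagger\xi'-\eta^\dagger\eta',\qquad
\Theta=[\eta,d\eta]-[\xi,d\xi] .
\end{equation}
The quadric $Q=\{h(Z,Z)=0\}\subset\CP^3$ is the bundle of spin directions over $S^3$, with fibres $\eta=g\xi$. The conformal group acts through the group $Sp(1,1)$ of linear maps that preserve $h$ and $\Theta$, together with the reflection $\xi\leftrightarrow\eta$, which is ${\bf r}\to-{\bf r}$. The group $Sp(1,1)$ is transitive on the domain $\{h>0\}$ of $\CP^3$.

A spinor field defines the section $Z=(\xi,g\xi)$, whose image we call $M\subset Q$. The pull-back of $\Theta$ is $[\xi,g^{-1}dg\,\xi]=\theta$. Since $(Lg)\xi=0$ and $(Ug)\xi=ig\xi$, we get $d\theta(L,U)=2i[L\xi,\xi]$. Hence
\begin{equation}\label{shear}
\theta\wedge d\theta=0\iff[\xi,L\xi]=0 .
\end{equation}
In that case $LZ$ is a multiple of $Z$. Thus $M$ is a CR submanifold, and its CR functions are those annihilated by $L$.

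Now fix coprime positive integers $m,n$, and define on $\C^2$
\begin{equation}\label{omega}
\omega=p\,dq-q\,dp-\epsilon\,d(pq)=\frac{2}{m+n}(mp\,dq-nq\,dp),
\qquad \epsilon=\frac{n-m}{n+m}.
\end{equation}
Let $\Phi:\eta\mapsto(p,q)$ be a holomorphic germ with $\Phi(0)=0$ and $dp\wedge dq=d\eta_1\wedge d\eta_2$. Then
\begin{equation}\label{f}
df=\eta_1d\eta_2-\eta_2d\eta_1-\omega,\qquad f(0)=0,
\end{equation}
defines a holomorphic germ $f(\eta)$. It has no linear term, and $\det f''(0)=-\epsilon^2$.

In the chart $\xi=(1,w)$ we have $\Theta=\eta_1d\eta_2-\eta_2d\eta_1-dw$. The map
\begin{equation}\label{sym}
(\eta,w)\mapsto\big(\Phi(\eta),\;w-f(\eta)+\epsilon pq\big)
\end{equation}
preserves $\Theta$ and carries the surface $w=f(\eta)$ to the quadric $w=\epsilon\eta_1\eta_2$. These are the symmetries we shall use. In general they do not preserve the fibres of $Q$, so they are not point symmetries.

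To return to space we allow $|z|\le1$ in the matrix (\ref{g}) and solve
\begin{equation}\label{kerr}
w=f(\eta),\qquad \eta=g\xi=(z_1-w\bar z_2,\;z_2+w\bar z_1).
\end{equation}
Near $z=0$ there is a unique real-analytic solution $w(z)$ with $w(0)=0$, and $p,q$ become functions of $z$. We call $(m,n,\Phi)$ \emph{admissible} if $w,p,q$ continue real-analytically to $|z|<1$ and smoothly to $|z|\le1$.

For an admissible triple the points $(\eta(z),w(z))$ form an embedded closed ball $\bar V\subset\C^3$, because $z$ can be recovered from $\eta=g\xi$. By analytic continuation its interior $V$ is a complex surface, $p$ and $q$ are holomorphic on it, and $\Theta=\omega$. On $S^3$, with $\xi=(1,w)$, we therefore have
\begin{equation}\label{key}
\theta=\frac{2}{m+n}(mp\,dq-nq\,dp).
\end{equation}
As $\theta$ vanishes nowhere, $p$ and $q$ have no common zero on $S^3$. It follows that
\begin{equation}\label{u}
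u=p^n/q^m
\end{equation}
is a regular solution of the eikonal equation.

There is a simple sufficient condition for admissibility:
\begin{equation}\label{rouche}
\Phi\ \text{is holomorphic near the ball}\ |\eta|\le\sqrt2,\ \text{and}\ |f|<1\ \text{on this ball}.
\end{equation}
Indeed, $|\eta|^2=|z|^2(1+|w|^2)$. So for $|z|\le1$, Rouch\'e's theorem gives exactly one root of (\ref{kerr}) in $|w|<1$. This root is simple and hence real-analytic in $z$, including on $S^3$.

For $\Phi={\rm id}$ we have $f=\epsilon\eta_1\eta_2$, and (\ref{rouche}) holds. Then $u$ is a function of $|z_1|$ times $\exp(in\arg z_1-im\arg z_2)$, so it is a toroidal map of \cite{Ad,ASG}. More generally, if $\Phi$ is any area-preserving germ tangent to the identity, then $\Phi(s\eta)/s$ obeys (\ref{rouche}) for small $s>0$. Such germs have an arbitrary holomorphic generating function of two variables, starting at third order.

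\section{Regular solutions of the eikonal equation}

We now show that there are no other regular solutions. Let $u$ be one, with spinor field $\xi$. We first note that (\ref{shear}) holds everywhere. It clearly holds where $du\ne0$. Suppose that $u$ were constant on a non-empty open set. Since $Uu=0$, the largest open set on which $u$ takes this value is a union of flow lines of $U$. On any disc transverse to $U$, the equations $Uu=Lu=0$ say that $u$ is holomorphic for the conformal structure induced by $U^\perp$. So this set is also closed, and $u$ would be constant. Thus $du\neq0$ on a dense set.

By (\ref{shear}), the flow of $U$ preserves $\theta$ up to a factor. Transporting an isothermal coordinate $\zeta$ from a transverse disc gives local coordinates $(s,\zeta)$ in which $\theta$ is a multiple of $d\zeta$. In each such chart $u$ is a non-constant meromorphic function of $\zeta$. The flow lines are therefore the components of the level sets of $u$, so they are closed. Their return maps preserve $u$ and hence have finite order. The flow lines thus form a Seifert fibration.

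By Seifert's theorem \cite{Se}, every such fibration of $S^3$ is diffeomorphic to the one with fibres $(e^{imt}z_1,e^{int}z_2)$, for some coprime $m,n\ge1$. The space of fibres is then a Riemann sphere. It has a holomorphic coordinate $u_1$ which, as a function on $S^3$, has a zero of order $n$ on one fibre and a pole of order $m$ on another, and is a submersion elsewhere. These two fibres have linking number $\pm1$, and $u$ is a rational function of $u_1$.

For a $2\times2$ matrix $k$ let $\ell_k$ be the projective line $\eta=k\xi$. We call it positive if $\|k\|<1$. In Appendix A we prove the following from (\ref{shear}).

\medskip\noindent
(A) \emph{$M$ is strictly pseudoconvex. After a reflection, if necessary, $M$ is the smooth boundary of a complex surface $V\subset\{h>0\}$ whose closure is compact in an affine chart $\{\lambda(Z)\ne0\}$. Each positive line meets $V$ exactly once, and $\eta=g\xi$ defines a diffeomorphism from $\bar V$ to the ball $|z|\le1$.}
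\medskip

Being bounded in $\C^3$, the surface $V$ lies on the pseudoconvex side of $M$. Every smooth CR function on $M$ therefore extends holomorphically to $V$, smoothly up to the boundary \cite{KR,HL}.

Normalize $\xi$ by $\lambda(Z)=1$. Then $\theta$ is the restriction of the holomorphic form $\Theta/\lambda^2$, so $d\theta(L,\cdot)=0$. Define $F$ by
\begin{equation}
\theta=-\frac{2}{m+n}\,F\,\frac{du_1}{u_1}.
\end{equation}
The function $F$ is smooth and $LF=0$. It vanishes only on the two special fibres, and near each of them it is a non-vanishing multiple of a coordinate $\zeta$ centred on the fibre. Thus $F^mu_1$ vanishes only where $u_1=0$, and there it is a non-vanishing multiple of $\zeta^{m+n}$. Since $S^3$ is simply connected,
\begin{equation}
p=(F^mu_1)^{1/(m+n)},\qquad q=F/p
\end{equation}
are global smooth CR functions. They obey $u_1=p^n/q^m$ and (\ref{key}).

Extend $p$ and $q$ to $V$. The holomorphic forms $\Theta/\lambda^2$ and $\omega$ agree on $M$ and hence on $V$. The number of common zeros of $p$ and $q$, with multiplicity, is the absolute value of the degree of $(p,q):S^3\to\C^2\setminus0$. This degree is, up to sign, the linking number of the special fibres. So there is exactly one common zero $O$, and $(p,q)$ are local coordinates there.

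Use $Sp(1,1)$ to move $O$ to the point $\xi=(1,0)$, $\eta=0$. We claim that $\xi_1\ne0$ on $\bar V$. Suppose that $x=(\xi,\eta)\in\bar V$ has $\xi_1=0$. The line with $k=\eta\xi^\dagger/|\xi|^2$ contains $x$ and $O$. It meets $V$ in an isolated point at $O$, because $\bar V$ contains no projective line. The line built in the same way from a nearby point $x'\in V$ is positive, and it meets $V$ both at $x'$ and near $O$. This contradicts (A).

We may now replace $\lambda$ by $\xi_1$. For this we replace $(p,q)$ by $(e^{mt}p,e^{nt}q)$, where $t$ is holomorphic and $e^{(m+n)t}=(\lambda/\xi_1)^2$. On $V$ we then have
\begin{equation}
\eta_1d\eta_2-\eta_2d\eta_1-dw=\omega .
\end{equation}
At $O$ this says $dw=0$, so near $O$ the surface is a graph $w=f(\eta)$, and (\ref{f}) holds. Exterior differentiation shows that $\Phi=(p,q)$ preserves area. By the last part of (A), the triple $(m,n,\Phi)$ is admissible.

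It remains to decide when two admissible triples give conformally equivalent spin directions. The sign of the Levi form of $Q$ along $M$ is the same for all admissible triples, because the pseudoconvex side of $M$ is $h>0$. The reflection reverses this sign, so an equivalence must belong to $Sp(1,1)$. It carries one surface $V$ to the other, since two complex surfaces on the same side of a common smooth boundary coincide.

The point $z=0$ is also intrinsic. The function (\ref{u}) is indeterminate there, and it is a rational function of $u_1$, whose only point of indeterminacy in $V$ is $O$. The equivalence therefore fixes $O$, and the stabilizer of $O$ acts by $\eta\to A\eta$, $w\to(\det A)w$ with $A\in U(2)$. We have proved the following.

\begin{result}\label{r1}
Up to conformal transformations, the regular solutions of the eikonal equation on $S^3$ are exactly the non-constant rational functions of $p^n/q^m$, where $(m,n,\Phi)$ is admissible. Two admissible triples have conformally equivalent spin directions if and only if their germs obey $\tilde f(A\eta)=(\det A)f(\eta)$ for some $A\in U(2)$. Every equivalence is induced by such an $A$.
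\end{result}

[Remark: for each $(m,n)$ the solutions thus form an infinite-dimensional family modulo the conformal group. For $m=n=1$, Eq.~(\ref{key}) shows that $p/q$ is a submersion. So there is an infinite-dimensional family of inequivalent conformal fibrations $S^3\to S^2$, and the theorem of \cite{He} needs its hypothesis of round fibres.]

\section{Multiple zero modes}

We first determine the potentials that belong to the solutions of Result~\ref{r1}. Then we give explicit examples with and without proportional zero modes.

\subsection{General discussion}

Fix an admissible triple, with $\xi=(1,w)$. Choose any smooth positive function $R$ on $\C^2\setminus0$ such that
\begin{equation}\label{R}
R(\mu^mp,\mu^nq)=|\mu|\,R(p,q)\qquad\text{for all }\mu\in\C^* .
\end{equation}
One choice is the function $R_0$ defined by $|p|^2R_0^{-2m}+|q|^2R_0^{-2n}=1$. We write $d^c=i(\bar\partial-\partial)$, and we pull functions and forms back from $\C^2\setminus0$ to $S^3$ without changing notation.

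The spin density of
\begin{equation}
\Psi^{(0)}=R^{-m-n}|\xi|\,\xi
\end{equation}
is dual to $\frac i2R^{-2(m+n)}\omega\wedge\bar\omega$. This form is pulled back from the two-dimensional orbit space of the action in (\ref{R}), so it is closed. The spin density is therefore divergence free, which is equivalent to ${\rm Im}\,\Psi^{(0)\dagger}{\cal D}_0\Psi^{(0)}=0$. As observed in \cite{LY}, this makes $\Psi^{(0)}$ a zero mode for the real potential
\begin{equation}\label{G0}
G^{(0)}_k=\frac{{\rm Re}\,\big(\Psi^{(0)\dagger}\sigma^k{\cal D}_0\Psi^{(0)}\big)}{|\Psi^{(0)}|^2}.
\end{equation}

Next let $K=N\ln R+v$, where $N$ is real and $v$ is smooth, real and $\C^*$-invariant. We look for the zero modes of $G^{(0)}+d^cK$ that are parallel to $\xi$, and write them as $e^{-K}F\Psi^{(0)}$. By (\ref{kill}), the Dirac equation is $(dF-2F\partial K)\wedge\theta=0$. Since $(mp\partial_p+nq\partial_q)K=N/2$, this is
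\begin{equation}\label{Feq}
dF\wedge\theta=\frac{N}{m+n}\,F\,d\theta .
\end{equation}
Contraction with $L$ gives $LF=0$. So $F$ extends holomorphically to $V$, and (\ref{Feq}) holds there too. Near $O$ it reads $mp\,\partial_pF+nq\,\partial_qF=NF$. Its solutions are exactly the linear combinations of the monomials $p^jq^l$ with $mj+nl=N$.

For an integer $N\ge0$ we have thus found the potentials and zero modes
\begin{equation}\label{modes}
G=G^{(0)}+N\,d^c\ln R,\qquad
\Psi_{jl}=\frac{p^jq^l\sqrt{1+|w|^2}}{R(p,q)^{N+m+n}}\begin{pmatrix}1\\ w\end{pmatrix}.
\end{equation}
Here $j,l\ge0$ are integers with $mj+nl=N$. We denote the number of such pairs by $\nu(N)$.

Conversely, suppose that a smooth potential $G$ has two linearly independent zero modes $\Psi,\Psi'$ with $[\Psi,\Psi']\equiv0$. We call the pair \emph{regular} if $\Psi=\alpha\xi$ and $\Psi'=\alpha'\xi$ for a smooth nowhere vanishing $\xi$. Line bundles on $S^3$ are trivial, so a pair without common zeros is regular. In Appendix B we show that the pair is always regular if $G$ is real-analytic.

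By unique continuation \cite{Ar}, no non-trivial zero mode vanishes on an open set. Hence $u=\alpha'/\alpha$ is defined and has $du\ne0$ on a dense set, and (\ref{eik}) gives (\ref{shear}). In the coordinates $(s,\zeta)$ of Section 3, both $\alpha$ and $\alpha'$ solve
\[
\partial_s\alpha=c_1\alpha,\qquad \partial_{\bar\zeta}\alpha=c_2\alpha
\]
with the same smooth coefficients. We solve the second equation at $s=0$ and then integrate the first. This shows that $\alpha$ and $\alpha'$ are a common non-vanishing factor times holomorphic functions of $\zeta$. So $u$ is a regular solution of the eikonal equation. After a conformal transformation, $\xi$ comes from the admissible triple constructed in Section 3.

Put $\gamma=G-G^{(0)}$, with $R=R_0$, and now write $\Psi=\alpha\Psi^{(0)}$. Then $d\alpha-i\gamma\alpha$ annihilates $U$, $L$ and $[U,L]$, which forces $d\gamma(U,L)=0$. Since $\gamma$ is real, $d\gamma(U,\cdot)=0$. Thus $d\gamma$ is pulled back from the orbifold of fibres, which $(p,q)$ identifies with the orbit space of (\ref{R}).

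On this compact orbifold $dd^c\ln R_0$ is a positive area form, because the level set $R_0=1$ is the strictly pseudoconvex unit sphere. Choose $N\in\R$ so that $d\gamma-N\,dd^c\ln R_0$ has integral zero. Poisson's equation then gives $v$ with $d\gamma=dd^cK$, and after a gauge transformation $\gamma=d^cK$.

As (\ref{Feq}) has two independent solutions, $N$ is a positive integer with $\nu(N)\ge2$. The zero modes parallel to $\xi$ are those in (\ref{modes}) with $R=R_0e^{v/(N+m+n)}$. A non-trivial zero mode determines its potential, so $G$ is also given by (\ref{modes}).

Finally we ask whether the potential (\ref{modes}) has further zero modes. Assume $\nu(N)\ge1$. Rescale $\xi$ to unit length and put $\hat\xi=(-\bar\xi_2,\bar\xi_1)$. In the basis $(\xi,\hat\xi)$,
\begin{equation}
{\cal D}_G=\begin{pmatrix}S&T^*\\ T&c-S\end{pmatrix},\qquad [U,L]=aU+bL .
\end{equation}
Here $S=S^*$ and $T$ have principal parts $-iU$ and $-iL$. The functions $a,b$ and the real function $c$ depend on $\xi$ but not on $G$. The operator $(S+ib)T-(T-ia)S$ has order zero. It annihilates the coefficient of $\xi$ in $\Psi_{jl}$, so it vanishes.

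This identity decouples the equations, as in Teukolsky's method in general relativity. A zero mode $\alpha\xi+\beta\hat\xi$ obeys $S\alpha=-T^*\beta$ and $T\alpha=(S-c)\beta$, and therefore
\begin{equation}
(S+ib)(S-c)\beta+(T-ia)T^*\beta=0 .
\end{equation}
Take the scalar product with $\beta$ and apply the Cauchy--Schwarz inequality. With $C=\max(|a|^2+|c+ib|^2)$ we get
\begin{equation}
\|{\cal D}_G(\beta\hat\xi)\|^2=\|(S-c)\beta\|^2+\|T^*\beta\|^2\le C\|\beta\|^2 .
\end{equation}
Let $H=*dG$ be the magnetic field on $S^3$. The Lichnerowicz formula ${\cal D}_G^2=\nabla^*\nabla+\frac32-\sigma^kH_k$ bounds the left side from below by $\int(\frac32+H\cdot U)|\beta|^2$. Hence $\beta=0$ if $H\cdot U\ge C$ everywhere.

For $R=R_0$ the term $N\,d^c\ln R_0$ adds $N$ times a positive function to $H\cdot U$. So the condition holds for all large $N$. For $m=n=1$ and $\Phi={\rm id}$ we have $a=0$, $b=2i$, $c=3$ and $G^{(0)}=\frac32e^3$. Then $C=1$, while $H\cdot U=3$ already at $N=0$. By continuity the condition holds for every $N\ge0$ at once if $\Phi$ is close to the identity, uniformly on a fixed neighbourhood of $|\eta|\le\sqrt2$. We collect these conclusions.

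\begin{result}\label{r2}
\begin{enumerate}
\item[(i)] For every admissible triple, every $R$ and every integer $N\ge0$, the $\nu(N)$ spinors $\Psi_{jl}$ are a basis of the zero modes of the potential (\ref{modes}) that are parallel to $(1,w)$.
\item[(ii)] A real-analytic potential on $S^3$ has two independent, pointwise proportional zero modes if and only if, up to conformal and gauge transformations, it has the form (\ref{modes}) with $\nu(N)\ge2$. The same holds for smooth potentials and regular pairs.
\item[(iii)] If $\nu(N)\ge1$ and $H\cdot U\ge C$, then $\dim\ker{\cal D}_G=\nu(N)$. For $R=R_0$ this holds for all large $N$. If also $m=n=1$ and $\Phi$ is close to the identity, then $\dim\ker{\cal D}_G=N+1$ for all $N\ge0$.
\end{enumerate}
\end{result}

[Remark: the free function $R$ is the two-dimensional magnetic field that is pulled back in \cite{ES}. The multiplets of \cite{AMN,ES} have $\Phi={\rm id}$ and $m=n=1$. Those of \cite{ASG} have $\Phi={\rm id}$, a multiple of $mn$ for $N$, and a function of $|p|,|q|$ for $R$.]

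\subsection{A class of multiple zero modes without symmetry}

The simplest area-preserving maps are the polynomial shears
\begin{equation}
p=\eta_1,\qquad q=\eta_2+\sum_{j\ge2}c_j\eta_1^j .
\end{equation}
For these, Eq.~(\ref{f}) gives
\begin{equation}
f=\epsilon\eta_1\eta_2+\frac{2}{m+n}\sum_{j\ge2}c_j\,\frac{n-jm}{j+1}\,\eta_1^{j+1}.
\end{equation}
Condition (\ref{rouche}) holds when the $c_j$ are small, and $w$ is then the root of a polynomial. With $R=R_0$, the potential and the zero modes (\ref{modes}) are algebraic functions, real-analytic on $S^3$. On $\R^3$ they decay like $r^{-2}$ or faster, and the magnetic field like $r^{-4}$ or faster.

Suppose that two consecutive powers $\eta_1^d$ and $\eta_1^{d+1}$ occur in $f$, and that Result~\ref{r2}(iii) applies. A conformal transformation that preserves $dG$ preserves the kernel up to gauge, and hence the spin direction. By Result~\ref{r1} it comes from some $A\in U(2)$ with $f(A\eta)=(\det A)f(\eta)$. The terms of degree $d$ and $d+1$ force $A={\rm diag}(a_1,a_2)$ and $a_1^d=a_1a_2=a_1^{d+1}$. So $A=1$.

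For a concrete case take $m=n=1$ and a constant $\kappa$ with $0<|\kappa|\le1/7$. Let $w$ be the only root in the unit disc of
\begin{equation}\label{ex1}
w=\kappa(p^3+p^4),\qquad p=z_1-w\bar z_2,
\end{equation}
and put $q=z_2+w\bar z_1-\kappa(3p^2+2p^3)$. The zero modes are
\begin{equation}\label{ex2}
\frac{p^jq^{N-j}\sqrt{1+|w|^2}}{(|p|^2+|q|^2)^{1+N/2}}\begin{pmatrix}1\\ w\end{pmatrix},
\qquad j=0,\dots,N .
\end{equation}

\begin{result}
For all sufficiently small $\kappa\ne0$ and all $N\ge0$, the $N+1$ spinors (\ref{ex2}) span the whole kernel for the potential (\ref{modes}). No conformal transformation other than the identity preserves its magnetic field.
\end{result}

\subsection{Multiple zero modes of another type}

We now look for two zero modes that do not differ by a scalar factor. With $\partial_j=\partial/\partial z_j$, Eq.~(\ref{g}) gives
\begin{align*}
-iX_3&=z_1\partial_1+z_2\partial_2-\bar z_1\bar\partial_1-\bar z_2\bar\partial_2,\\
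-i(X_1+iX_2)&=2(z_2\bar\partial_1-z_1\bar\partial_2),\\
-i(X_1-iX_2)&=2(\bar z_1\partial_2-\bar z_2\partial_1).
\end{align*}
Put $t=|z_1|^2$. For real functions $a(t)$, $b(t)$, $\phi_j(t)$ and real constants $\rho_j$ we make the ansatz
\begin{equation}\label{ans}
G_3=a-\frac32,\qquad G_1+iG_2=2b\,z_1z_2,\qquad
\Psi_j=e^{\phi_j}z_1^j\begin{pmatrix}1\\ \rho_jz_1z_2\end{pmatrix}.
\end{equation}
The lower and upper components of (\ref{dirac}) become
\begin{align}
\phi_j'&=b+\tfrac12(j+2-a)\rho_j,\label{low}\\
j+3-a+2\rho_j\big((j+2)t-j-1\big)&=2\rho_j\,t(1-t)(\phi_j'+b).\label{up}
\end{align}
We solve these for $j=0$ and $j=1$ simultaneously. Choose
\begin{equation}\label{sol}
\rho_0=\frac32,\qquad\rho_1=1,\qquad
a=\frac{12t}{2+3t(1-t)},\qquad b=\frac{5a-6}{8}.
\end{equation}
Eq.~(\ref{low}) gives $\phi_0'=(6-a)/8$ and $\phi_1'=(6+a)/8$. For both values of $j$, Eq.~(\ref{up}) then reduces to $6t-a=\frac32t(1-t)a$, which holds by the choice of $a$. All these functions are analytic on $0\le t\le1$, so $\Psi_0$ and $\Psi_1$ are zero modes. Taking $\phi_j(0)=0$ we find
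\begin{equation}
[\Psi_0,\Psi_1]=-\tfrac12\,e^{3t/2}z_1^2z_2 .
\end{equation}

\begin{result}
The smooth rational potential (\ref{ans}), (\ref{sol}) has two zero modes that are linearly independent at every point outside two circles. In particular, multiple zero modes need not be of the type $u\Psi$.
\end{result}

This answers the question raised in Subsection 4.1 of \cite{ASG}.

\section*{Appendix A}

We prove statement (A) for a smooth nowhere vanishing $\xi$ that obeys (\ref{shear}). At each point of $S^3$, the cubic form $[\chi,L_\chi\xi]$ in an auxiliary spinor $\chi$ vanishes at $\chi=\xi$. Therefore
\begin{equation}\label{div}
[\chi,L_\chi\xi]=B(\chi)\,[\chi,\xi],
\end{equation}
where $B$ is a quadratic form with smooth coefficients.

\emph{Lines in $Q$.} These are the $\ell_k$ with $k\in U(2)$. Fix one, and define $g_\chi\in SU(2)$ by $g_\chi\chi=k\chi$. Then $\psi(\chi)=[\chi,\xi(g_\chi)]$ is a smooth section of the line bundle of degree one over $\CP^1$, and its zeros are the points of $\ell_k\cap M$. It is not identically zero, for otherwise $\xi(g_\chi)$ would trivialize the tautological bundle.

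Take $\chi=(1,\zeta)$ or $\chi=(\zeta,1)$. Then $(\partial_{\bar\zeta}g_\chi)\chi=0$, so the tangent vector $\partial_{\bar\zeta}g_\chi$ is a multiple of $L_\chi$. By (\ref{div}), $\partial_{\bar\zeta}\psi$ is a smooth multiple of $\psi$. Locally $\psi$ is thus a non-vanishing function times a holomorphic one, and all its zeros count positively. Since the degree is one, there is exactly one zero, and it is simple. So every line in $Q$ meets $M$ exactly once and is not tangent to $M$.

\emph{Pseudoconvexity.} The complex tangent line of $M$ is represented by $W=\bar LZ$, and $h(Z,W)=0$. If $h(W,W)$ vanished, $Z$ and $W$ would span a line in $Q$ tangent to $M$. Hence $h(W,W)\ne0$. The real form $ih(Z,dZ)=|\xi|^2U_ke^k$ annihilates $L$, and its differential takes the value $ih(W,W)$ on $(L,\bar L)$. So $M$ is strictly pseudoconvex.

\emph{An affine chart.} Fix $Z_0\in M$. No other $Z\in M$ has $h(Z_0,Z)=0$, because the line through both points would lie in $Q$. Choose a null vector $Z_1$ with $h(Z_0,Z_1)=1$. Write nearby points as $Z_0+\tau Z_1+y$, with $y$ orthogonal to $Z_0$ and $Z_1$. On $Q$ we have $2\,{\rm Re}\,\tau=-h(y,y)$.

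The equation ${\rm Im}\,\tau=0$ cuts out a surface in $M$ that is tangent at $Z_0$ to the complex tangent line. On this surface $h(y,y)$ does not change sign near $Z_0$. So for small real $\delta$ of the appropriate sign, the plane $\tau=\delta$ misses $M$ near $Z_0$. By compactness it misses all of $M$. Its equation is
\[
\lambda(Z)\equiv h(Z_0-\delta Z_1,Z)=0,
\]
and $Z_0-\delta Z_1$ has norm $-2\delta\neq0$. After a reflection we may assume that this norm is positive. The plane then contains a negative line, that is, a line $\xi=k\eta$ with $\|k\|<1$.

\emph{The filling.} We use the theorem of Harvey and Lawson, in the form given in the addendum to \cite{HL}. Let $M\subset\C^3$ be a smooth, compact, connected, oriented three-manifold with a complex tangent line at each point, and suppose that it is strictly pseudoconvex. Then $M$ bounds a bounded irreducible analytic surface $V\subset\C^3\setminus M$. Near each point of $M$, the closure $\bar V$ is the union of a smooth manifold with boundary $M$ and finitely many, possibly zero, analytic surfaces.

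The negative lines form a connected family and miss $M$, so they all have the same intersection number with $V$. One of them lies in the plane at infinity, so none meets $V$. They cover $\{h<0\}$, and hence $\bar V\subset\{h\ge0\}$.

Next, $\bar V$ contains no germ of an analytic surface through a point $x=(\xi,\eta)$ of $Q$. To see this take $|\xi|=|\eta|=1$ and consider the lines $\xi'=t\,\xi\eta^\dagger\eta'$. For $t=1$ the line passes through $x$ and has $h<0$ elsewhere, so it would meet the germ in an isolated point. This intersection would persist for $t$ slightly below one, where the line is negative.

Therefore $V\subset\{h>0\}$, and near $M$ the set $\bar V$ is a smooth manifold with boundary. Its tangent space along $M$ is the complex span of $TM$. This is transverse to $Q$, because $h(Z,UZ)\neq0$.

It follows that a line in $Q$ meets $\bar V$ in a single point, transversally. Nearby positive lines therefore have intersection number at most one with $V$. The positive lines form a connected family and cover $\{h>0\}$, so this number is exactly one for all of them. Hence $V$ is smooth and meets each positive line once, transversally. Finally, the lines $\ell_g$ with $|z|\le1$ are the fibres of a map from $\{h\ge0\}$ onto the closed ball. Its restriction to $\bar V$ is a bijective local diffeomorphism, which proves (A).

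\section*{Appendix B}

Let $G$ be real-analytic, and let $\Psi,\Psi'$ be independent proportional zero modes. By elliptic regularity $\Psi$ is real-analytic. By (\ref{eik}), (\ref{shear}) and unique continuation, $[\Psi,L_\Psi\Psi]=0$ on a dense set, and hence everywhere. We show that the line spanned by $\Psi$ extends analytically across any zero $x_0$.

The germs of complex-valued real-analytic functions at $x_0$ form a unique factorization domain. Write $\Psi=\alpha\xi$, where the two components of $\xi$ are coprime. Then $[\xi,L_\xi\xi]=0$. The linear form $[\chi,\xi]$ is primitive, so by Gauss's lemma (\ref{div}) holds with analytic coefficients in $B$.

Suppose that $\xi(x_0)=0$. Use exponential coordinates $x^k$ centred at $x_0$, in which $X_k=\partial_k+O(x)$. Let $\xi_*$ and $\alpha_*$ be the homogeneous terms of lowest degree in $\xi$ and $\alpha$. The lowest order of (\ref{div}) is
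\[
[\chi,\sigma^k\chi]\,[\chi,\partial_k\xi_*]=0\qquad\text{for all }\chi .
\]
These four independent conditions on the six derivatives say that $\partial_k\xi_*=\sigma^k\varphi$ for some spinor $\varphi$. Equality of mixed derivatives gives $\sigma^k\partial_k\varphi=-\sigma^l\partial_l\varphi$ for $k\ne l$, without summation. As there are three indices, $\varphi$ is constant, and $\xi_*=x^k\sigma^k\varphi$.

The lowest term of $\Psi$ is then $P=x^k\sigma^k\alpha_*\varphi\ne0$, and the Dirac equation gives $\sigma^k\partial_kP=0$. In the Fischer scalar product on polynomials, multiplication by $x^k$ is adjoint to $\partial_k$. Hence
\[
\langle P,P\rangle=\langle\alpha_*\varphi,\sigma^k\partial_kP\rangle=0,
\]
a contradiction. So $\xi(x_0)\ne0$. These local extensions define a smooth line bundle on $S^3$ that contains $\Psi$ and, by continuity, $\Psi'$. The pair is therefore regular.

\end{document}
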